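\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\jsr}{jsr}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\QP}{QP}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tp}{^{\rm t}}

\begin{document}

\title{The Edmonds--Rado property for undistillable states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the range of a bipartite state with positive partial transpose has the Edmonds--Rado property, answering a question of Cariello. More generally, we prove that the commutative and the non-commutative ranks coincide on the range of every one-copy undistillable state, and that an element of maximal rank can be found in deterministic polynomial time. We establish a quantitative version: a doubly stochastic channel on $M_n$ of this type has a Kraus operator $X$ with $|\det X|^{1/n}\geq cn^{-6}$, and hence satisfies a van der Waerden type inequality for the quantum permanent. The proof rests on a comparison between the spectral radii and the joint spectral radius of Kraus operators. We also prove Gurvits' conjecture that a positive map admits a quantum semi-perfect matching if and only if it is rank non-decreasing.
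\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Matching theory and the theory of bipartite entanglement are linked through linear spaces of matrices. A bipartite graph with parts of size $n$ has a perfect matching precisely when the span of the matrix units indexed by its edges contains an invertible matrix. Edmonds \cite{edmonds} asked how to decide efficiently whether an arbitrary subspace $\cl K\subseteq M_n$ contains such a matrix. Random substitution does this, but a deterministic polynomial time algorithm would imply new circuit lower bounds \cite{ki}.

The natural obstruction is the one from Hall's marriage theorem. If $\rk\cl K$ denotes the largest rank of an element of $\cl K$, then
\begin{equation}\label{eq_ranks}
\rk\cl K\ \leq\ \ncrk\cl K:=\min_{V\subseteq\bb C^n}\left(n-\dim V+\dim\cl KV\right),
\end{equation}
where $V$ runs over the subspaces of $\bb C^n$. The right hand side is the \emph{non-commutative rank} of $\cl K$ \cite{fr}, and it can be computed in deterministic polynomial time \cite{ggow,iqs}. Following Gurvits \cite{gurvits03}, one says that $\cl K$ has the \emph{Edmonds--Rado property} if $\ncrk\cl K=n$ implies $\rk\cl K=n$. The skew-symmetric $3\times3$ matrices do not have it. On the other hand, Lov\'asz \cite{lovasz} deduced from the matroid intersection theorem that equality holds in (\ref{eq_ranks}) whenever $\cl K$ is spanned by matrices of rank one.

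Gurvits \cite{gurvits02,gurvits03} interpreted Lov\'asz's theorem as a statement about entanglement. Identifying $M_n$ with $\bb C^n\otimes\bb C^n$, one can view $\cl K$ as the range of a bipartite state or, equivalently, as the span of the Kraus operators of a completely positive map. The spaces spanned by rank one matrices are then exactly the ranges of \emph{separable} states, so that only entangled states can violate the Edmonds--Rado property. It is natural to ask whether bound entanglement suffices for a violation. The standard source of bound entanglement is the class of states with \emph{positive partial transpose} (PPT) \cite{hhh}. Their ranges may contain no rank one matrix at all \cite{upb}, and hence there is no underlying pair of matroids. Cariello \cite[Section 1]{cariello19} asked whether the range of every PPT state has the Edmonds--Rado property. His motivation was an algorithm for the filter normal form of PPT states, which requires an invertible element of the range as input.

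The first aim of this paper is to answer Cariello's question in the affirmative. We work in a larger class. A state $\rho$ is \emph{one-copy undistillable} if its partial transpose $\rho^\Gamma$ satisfies
\begin{equation}\label{eq_undist}
\langle\rho^\Gamma\xi,\xi\rangle\geq0\ \ \mbox{ for every $\xi$ of Schmidt rank at most two.}
\end{equation}
All PPT states satisfy (\ref{eq_undist}), and so do some states that are not PPT \cite{dsstt}. Notation is fixed in Section \ref{s_prelim}. In Section \ref{s_rank} we show that equality holds in (\ref{eq_ranks}) for the range of every one-copy undistillable state, with arbitrary local dimensions (Theorem \ref{th_rank}). The proof yields a deterministic polynomial time algorithm that produces an element of maximal rank from any spanning set (Theorem \ref{th_alg}). We use the generalised Wong sequences of Ivanyos, Karpinski, Qiao and Santha \cite{ikqs}, who obtained such an algorithm for spaces spanned by rank one matrices. In place of the rank one generators, we employ a splitting property of the range, which is related to Cariello's complete reducibility of PPT states \cite{cariello16}.

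Section \ref{s_match} is devoted to the quantum matchings of \cite{gurvits02}. Theorem \ref{th_hall} is a Hall theorem for quantum perfect matchings of the maps associated with undistillable states. Such a theorem is false for general completely positive maps. Gurvits conjectured \cite[Section 2]{gurvits02} that, assuming the Axiom of Choice and the Continuum Hypothesis, it holds for all positive maps if perfect matchings are replaced by \emph{semi-perfect} ones. We prove this in Theorem \ref{th_semi}, without the Continuum Hypothesis. We are not aware of an earlier solution of either Cariello's question or this conjecture.

Our second aim is quantitative. The classical quantitative form of Hall's theorem is the van der Waerden inequality \cite{egorychev,falikman}, by which the permanent of a doubly stochastic matrix is at least $n!/n^n$. Gurvits introduced the \emph{quantum permanent} $\QP(\Phi)$ of a completely positive map $\Phi$ on $M_n$, observed that it can vanish for a doubly stochastic map, and conjectured the same lower bound for separable doubly stochastic maps \cite{gurvits02}. For these maps, the bound $e^{-n}$ follows from an inequality of Anari and Oveis Gharan \cite{ao} for real stable polynomials. Gurvits and Leake \cite[Section 7.4]{gl} recently obtained $n!/n^n$ for the doubly stochastic maps that are positive semidefinite with respect to the trace inner product. Neither result covers general PPT maps.

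In Sections \ref{s_spr} and \ref{s_det} we develop an analytic approach. Condition (\ref{eq_undist}) is what is needed to make a certain function of one complex variable subharmonic. Applying the two-constants theorem to resolvents, we deduce that the joint spectral radius of the Kraus operators is at most $Cn^4$ times the largest spectral radius of a single one (Theorem \ref{th_jsr}). This should be compared with the inequalities of Bochi \cite{bochi} and Breuillard \cite{breuillard}, which hold for arbitrary bounded sets of matrices but involve the spectral radii of products. We then show, in Theorem \ref{th_det}, that
$$\max_X|\det X|^2\ \leq\ \capa(\Phi)\ \leq\ \left(Cn^{12}\right)^n\max_X|\det X|^2,$$
where $\capa(\Phi)$ is Gurvits' capacity and $X$ runs over the Kraus operators of $\Phi$. The estimate is optimal up to the power of $n$, and it gives a lower bound for the quantum permanent. We do not obtain the sharp constant, and Gurvits' van der Waerden conjecture is not settled here. The picture is as follows:

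\medskip

\begin{center}
{\footnotesize
\begin{tabular}{|l|l|l|}
\hline
{\bf Class of states:} & {\bf $\rk=\ncrk$ on the range:} & {\bf $\QP$, doubly stochastic case:}\\
\hline
Classical & yes (K\"onig, Hall) & $\geq n!/n^n$ \cite{egorychev,falikman}\\
\hline
Separable & yes \cite{lovasz} & $\geq e^{-n}$ \cite{ao}\\
\hline
PPT & yes [Theorem \ref{th_rank}] & $\geq n^{-O(n)}$ [Corollary \ref{c_vdw}]\\
\hline
One-copy undistillable & yes [Theorem \ref{th_rank}] & $\geq n^{-O(n)}$ [Corollary \ref{c_vdw}]\\
\hline
Arbitrary & no & may vanish \cite{gurvits02}\\
\hline
\end{tabular}
}
\end{center}

\section{Preliminaries}\label{s_prelim}

We begin by recalling the correspondence between states, maps and matrix spaces. We write $M_{p,n}$ for the space of complex $p\times n$ matrices, regarded as maps from $\bb C^n$ to $\bb C^p$, and set $M_n=M_{n,n}$. The canonical basis vectors are denoted by $e_i$ and the matrix units by $\epsilon_{i,k}$. The symbols $A\tp$, $\bar A$ and $A^*$ stand for the transpose, the entrywise conjugate and the adjoint of $A$. Inner products are linear in the first variable, and $\|\cdot\|$ is the Euclidean norm or the associated operator norm. For a subspace $V\subseteq\bb C^n$, we let $P_V$ be the orthogonal projection onto $V$. If $\cl K\subseteq M_{p,n}$ is a subspace, we set $\cl KV={\rm span}\{Av:A\in\cl K,\ v\in V\}$ and define $\rk\cl K$ and $\ncrk\cl K$ as in (\ref{eq_ranks}). The inequality in (\ref{eq_ranks}) holds because $\rk A\leq\dim AV+n-\dim V$.

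Let $\Phi:M_n\to M_p$ be completely positive. By \cite{choi}, it has a Kraus representation
\begin{equation}\label{eq_kraus}
\Phi(Y)=\sum_{j=1}^mA_jYA_j^*,\ \ \ Y\in M_n,
\end{equation}
with $m\leq np$. For $z\in\bb C^m$, write $A(z)=\sum_jz_jA_j$. The \emph{Kraus space} and the \emph{Kraus ball} of $\Phi$ are
$$\cl K(\Phi)=\{A(z):z\in\bb C^m\}\ \ \mbox{ and }\ \ \cl B(\Phi)=\{A(z):\|z\|\leq1\}.$$
Two Kraus families of $\Phi$, padded with zeros, differ by a unitary matrix. Thus neither set depends on the representation, and $\cl B(\Phi)$ consists of the matrices that occur in some Kraus representation. In particular, $\Phi(Y)\geq AYA^*$ whenever $A\in\cl B(\Phi)$ and $Y\geq0$. Note also that $\ran\Phi(Y)=\cl K(\Phi)\ran Y$ for $Y\geq0$.

Every positive element of $M_n\otimes M_p$ is the Choi matrix $\rho=\sum_{i,k}\epsilon_{i,k}\otimes\Phi(\epsilon_{i,k})$ of a unique completely positive map $\Phi$. The identification of $A$ with $\sum_ie_i\otimes Ae_i$ takes $\cl K(\Phi)$ onto $\ran\rho$, and rank to Schmidt rank. The partial transpose $\rho^\Gamma$ is the Choi matrix of the map $Y\mapsto\Phi(Y\tp)$. Hence $\rho$ is PPT if and only if the latter map is completely positive, while (\ref{eq_undist}) holds if and only if it is $2$-positive.

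\begin{definition}\label{d_undist}
A completely positive map $\Phi:M_n\to M_p$ is called \emph{undistillable} if the map $Y\mapsto\Phi(Y\tp)$ is $2$-positive.
\end{definition}

Sums and positive multiples of undistillable maps are undistillable. If $\Phi$ is undistillable and $L$, $R$ are matrices of suitable sizes, then the map $Y\mapsto L\Phi(RYR^*)L^*$ is undistillable and its Kraus ball is $L\cl B(\Phi)R$.

We will use Definition \ref{d_undist} through the sesquilinear form on $\bb C^p\otimes\bb C^n$ determined by
$$[u\otimes y,u'\otimes y']=u\tp\,\Phi\big((yy'^*)\tp\big)\,\overline{u'}.$$
The block matrix $(y_iy_k^*)_{i,k=1}^2$ is positive for all $y_1,y_2\in\bb C^n$. Thus, if $\Phi$ is undistillable then
\begin{equation}\label{eq_pos}
[\xi,\xi]\geq0\ \ \mbox{ whenever }\ \xi=u_1\otimes y_1+u_2\otimes y_2.
\end{equation}
By (\ref{eq_kraus}), we have
\begin{equation}\label{eq_form}
[u\otimes\bar v,u'\otimes\overline{v'}]=\sum_{j=1}^m(u\tp A_jv')\,\overline{({u'}\tp A_jv)}.
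\end{equation}
In particular, $[u\otimes\bar v,u\otimes\bar v]=\nu(u,v)^2$, where
\begin{equation}\label{eq_nu}
\nu(u,v):=\Big(\sum_{j=1}^m|u\tp A_jv|^2\Big)^{1/2}=\max_{\|w\|\leq1}|u\tp A(w)v|.
\end{equation}

Suppose now that $p=n$. A positive map $\Phi$ on $M_n$ is \emph{rank non-decreasing} if $\rk\Phi(Y)\geq\rk Y$ for all $Y\geq0$, and \emph{doubly stochastic} if it is unital and trace preserving. A completely positive map $\Phi$ is rank non-decreasing if and only if $\ncrk\cl K(\Phi)=n$. Its \emph{capacity} and its \emph{quantum permanent} are
$$\capa(\Phi)=\inf_{Y>0}\frac{\det\Phi(Y)}{\det Y}\ \ \mbox{ and }\ \ \QP(\Phi)=\bb E\,|\det A(z)|^2,$$
where $z_1,\dots,z_m$ are independent standard complex Gaussian variables. The agreement of the last formula with the original definition is \cite[Theorem 3.8]{gurvits03}.

\section{The rank formula}\label{s_rank}

Throughout this section, $\Phi:M_n\to M_p$ is an undistillable map and $\cl K=\cl K(\Phi)$. We first show that $\cl K$ splits along every subspace of $\bb C^n$, and then use this to increase the rank of any element of $\cl K$ whose rank is less than $\ncrk\cl K$.

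\subsection{Splitting}

The cancellation used in the next proof also underlies the complete reducibility of PPT states; see \cite{cariello16} and \cite[Section 2]{cariello19}.

\begin{lemma}\label{l_split}
Let $V\subseteq\bb C^n$ be a subspace and $A\in\cl K$. There exists $A^\circ\in\cl K$ such that $A^\circ|_V=A|_V$ and $\ran A^\circ\subseteq\cl KV$.
\end{lemma}

\begin{proof}
For $u\in\bb C^p$ and $v\in\bb C^n$, let $c(u,v)=\big(\,\overline{u\tp A_jv}\,\big)_{j=1}^m$, so that $u\tp A(z)v=\langle z,c(u,v)\rangle$. Set
$$E={\rm span}\{c(u',v):u'\in\bb C^p,\ v\in V\}.$$
Write $A=A(z)$ and let $A^\circ=A(P_Ez)$. By the definition of $E$, we have $A^\circ|_V=A|_V$.

Suppose that $u\tp x=0$ for every $x\in\cl KV$. If $v\in V$ then $[u\otimes\bar v,u\otimes\bar v]=\nu(u,v)^2=0$. By (\ref{eq_pos}), the form is positive semidefinite on the span of any two elementary tensors. The Cauchy--Schwarz inequality and (\ref{eq_form}) therefore give
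$$\langle c(u',v),c(u,v')\rangle=[u\otimes\bar v,u'\otimes\overline{v'}]=0,\ \ \ u'\in\bb C^p,\ v'\in\bb C^n.$$
Hence $c(u,v')\perp E$, and so $u\tp A^\circ v'=0$ for every $v'\in\bb C^n$. It follows that $\ran A^\circ\subseteq\cl KV$.
\end{proof}

\subsection{Augmentation}

Fix $X\in\cl K$ and a linear map $X^+:\bb C^p\to\bb C^n$ such that $XX^+y=y$ for all $y\in\ran X$. As in \cite{ikqs}, define subspaces recursively by
$$V_{-1}=\{0\},\ \ \ U_i=\cl KV_{i-1},\ \ \ V_i=\{x\in\bb C^n:Xx\in U_i\},\ \ \ i\geq0.$$
Thus $U_0=\{0\}$ and $V_0=\ker X$. By induction, both sequences are increasing.

\begin{lemma}\label{l_augment}
Let $r=\rk X$. The following hold:
\begin{itemize}
\item[(i)] If $U_i\subseteq\ran X$ for all $i$, then $r=\ncrk\cl K$.
\item[(ii)] Otherwise, there exist $Y\in\cl K$ and $t\in\{1,\dots,r+1\}$ such that $\rk(X+tY)>r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $U$ and $V$ be the eventual values of the two sequences. Then $\cl KV=U$ and, since $U\subseteq\ran X$, we have $\dim V=\dim U+n-r$. Thus $\ncrk\cl K\leq r$, and equality follows from (\ref{eq_ranks}).

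(ii) Let $\ell\geq1$ be the least index with $U_\ell\not\subseteq\ran X$. For $0\leq i<\ell$ we have $V_i=\ker X+X^+U_i$, and hence $U_{i+1}=U_1+\cl KX^+U_i$. It follows that, for $1\leq i\leq\ell$, the space $U_i$ is spanned by the vectors
\begin{equation}\label{eq_words}
B_kX^+B_{k-1}\cdots X^+B_1v_0,\ \ \ 1\leq k\leq i,\ \ B_1,\dots,B_k\in\cl K,\ \ v_0\in\ker X.
\end{equation}
Fix such a vector, with $k\leq\ell$, that lies outside $\ran X$. By the minimality of $\ell$, we have $k=\ell$. Set $v_i=X^+B_iv_{i-1}$ for $1\leq i<\ell$. Then $v_i\in V_i$ and $B_\ell v_{\ell-1}\notin\ran X$.

We claim that there exists a single $Y\in\cl K$ with
\begin{equation}\label{eq_glue}
(Y-B_i)V_{i-1}\subseteq U_{i-1},\ \ \ i=1,\dots,\ell.
\end{equation}
Let $Y_1=B_1$ and $Y_{i+1}=B_{i+1}+(Y_i-B_{i+1})^\circ$, where Lemma \ref{l_split} is applied with $V=V_{i-1}$. Then $Y_{i+1}$ agrees with $Y_i$ on $V_{i-1}$, and $\ran(Y_i-B_i)\subseteq U_{i-1}$ for every $i$. Since the spaces $V_i$ increase, $Y:=Y_\ell$ agrees with $Y_i$ on $V_{i-1}$, and (\ref{eq_glue}) follows.

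Let now $Y$ be any element of $\cl K$ satisfying (\ref{eq_glue}). Set $w_0=v_0$ and $w_i=X^+Yw_{i-1}$ for $1\leq i<\ell$. If $1\leq i\leq\ell$ and $w_{i-1}-v_{i-1}\in V_{i-2}$, then
\begin{equation}\label{eq_track}
Yw_{i-1}-B_iv_{i-1}=Y(w_{i-1}-v_{i-1})+(Y-B_i)v_{i-1}\in U_{i-1}.
\end{equation}
For $i<\ell$, this gives $w_i-v_i\in X^+U_{i-1}\subseteq V_{i-1}$. By induction, (\ref{eq_track}) holds for $i=1,\dots,\ell$. Consequently, for $1\leq i<\ell$ we have $Yw_{i-1}\in U_i\subseteq\ran X$, so that $Xw_i=Yw_{i-1}$, while $y:=Yw_{\ell-1}\notin\ran X$. As $Xw_0=0$, the following sum telescopes:
$$(X+tY)\sum_{i=0}^{\ell-1}(-t)^iw_i=-(-t)^\ell y.$$
Thus $y\in\ran(X+tY)$ for every $t\neq0$.

Choose $x_1,\dots,x_r$ such that $Xx_1,\dots,Xx_r$ is a basis of $\ran X$. The vectors $(X+tY)x_1,\dots,(X+tY)x_r,y$ are linearly independent for $t=0$. Their maximal minors are polynomials in $t$ of degree at most $r$, so the vectors are independent for some $t\in\{1,\dots,r+1\}$. For this $t$, we have $\rk(X+tY)>r$.
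\end{proof}

\begin{theorem}\label{th_rank}
If $\Phi:M_n\to M_p$ is undistillable, then
$$\rk\cl K(\Phi)=\ncrk\cl K(\Phi).$$
In particular, the range of every PPT state in $M_n\otimes M_n$ has the Edmonds--Rado property.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l_augment} to an element $X$ of maximal rank.
\end{proof}

Equivalently, if a subspace $\cl K\subseteq M_{p,n}$ satisfies $\rk\cl K<\ncrk\cl K$, then every state with range $\cl K$ is one-copy distillable.

\begin{remark}\label{r_new}
\rm
Theorem \ref{th_rank} contains Lov\'asz's theorem, since separable states are PPT. To see that it goes further, let $\cl K_0\subseteq M_3$ be the range of one of the PPT states of rank four constructed in \cite{upb}. The space $\cl K_0$ contains no matrix of rank one. Nor can it be made upper triangular by multiplication with invertible matrices on the left and on the right, because a four dimensional space of upper triangular $3\times3$ matrices contains a non-zero matrix supported on the first row. The theorem applies to every space $\sum_iL_i\cl K_0R_i$, with arbitrary $L_i\in M_{p,3}$ and $R_i\in M_{3,n}$. As the PPT condition is preserved by tensor products, it also applies to tensor products of such spaces.
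\end{remark}

\subsection{Finding an element of maximal rank}

In the next statement, the map $\Phi$ is not part of the input.

\begin{theorem}\label{th_alg}
There is a deterministic polynomial time algorithm which, given matrices $C_1,\dots,C_s\in M_{p,n}$ with entries in $\bb Q({\rm i})$ that span the Kraus space $\cl K$ of some undistillable map, returns an element of $\cl K$ of maximal rank and a subspace attaining the minimum in (\ref{eq_ranks}).
\end{theorem}

\begin{proof}
We follow the scheme of \cite{ikqs}. Starting with $X=0$, we maintain a matrix $X=\sum_jx_jC_j$ with $x_j\in\{0,\dots,n\}$. In each round, compute $X^+$ and a basis of $\ker X$. Compute bases of $U_1,U_2,\dots$ successively, using $U_{i+1}=U_1+\cl KX^+U_i$, until the sequence stabilises or leaves $\ran X$. This takes at most $p+1$ steps. Choose the basis vectors among the vectors (\ref{eq_words}) in which each $B_k$ is one of the $C_j$ and $v_0$ belongs to the chosen basis of $\ker X$. Their bit size is then polynomial. If the sequence stabilises inside $\ran X$, the proof of Lemma \ref{l_augment} (i) provides the required output.

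Otherwise, we have found $B_1,\dots,B_\ell$ and $v_0$ as in the proof of Lemma \ref{l_augment} (ii). Conditions (\ref{eq_glue}) form a linear system over $\bb Q({\rm i})$, of polynomial size, for the coefficients of $Y$. It is solvable over $\bb C$, and hence over $\bb Q({\rm i})$. Solve it, find $t$ with $\rk(X+tY)>\rk X$, and fix a non-zero minor of $X+tY$ of order $\rk X+1$. This minor has degree at most $n$ in each of the $s$ coefficients. We can therefore replace the coefficients, one at a time, by elements of $\{0,\dots,n\}$ while keeping the minor non-zero. The rank has increased, so there are at most $n+1$ rounds.
\end{proof}

\section{Quantum matchings}\label{s_match}

We turn to the two notions of matching proposed in \cite{gurvits02}, in which the range of $\Phi(xx^*)$ plays the role of the set of neighbours of $x$.

\begin{definition}\label{d_match}
Let $\Phi:M_n\to M_n$ be a positive map and $G:\bb C^n\to\bb C^n$ be a function such that $G(x)\in\ran\Phi(xx^*)$ for all $x$. Then $G$ is called a \emph{quantum perfect matching} (resp. a \emph{quantum semi-perfect matching}) for $\Phi$ if it sends every basis (resp. every orthogonal basis) of $\bb C^n$ to a basis.
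\end{definition}

For a subspace $V\subseteq\bb C^n$, write $\cl N(V)=\ran\Phi(P_V)$. Two positive matrices with the same range dominate positive multiples of each other. Hence $\ran\Phi(Y)=\cl N(\ran Y)$ for all $Y\geq0$, and
\begin{equation}\label{eq_additive}
\cl N(V+W)=\cl N(V)+\cl N(W).
\end{equation}
If $G$ is a semi-perfect matching, then it sends an orthogonal basis of $V$ to a linearly independent subset of $\cl N(V)$. Thus a map that admits either type of matching is rank non-decreasing.

\subsection{Perfect matchings}

The equivalence of (i) and (iv) below holds for all positive maps \cite{gurvits03}.

\begin{theorem}\label{th_hall}
Let $\Phi:M_n\to M_n$ be undistillable. The following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is rank non-decreasing;
\item[(ii)] $\cl K(\Phi)$ contains an invertible matrix;
\item[(iii)] $\Phi$ admits a quantum perfect matching;
\item[(iv)] $\capa(\Phi)>0$;
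\item[(v)] $\QP(\Phi)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is a special case of Theorem \ref{th_rank}.

(ii)$\Rightarrow$(iii) An invertible element of $\cl K(\Phi)$ is a quantum perfect matching.

(iii)$\Rightarrow$(i) was observed after (\ref{eq_additive}).

(ii)$\Rightarrow$(iv) If $A\in\cl B(\Phi)$, then $\det\Phi(Y)\geq|\det A|^2\det Y$ for all $Y>0$.

(iv)$\Rightarrow$(i) Let $\dim V=d$ and $\dim\cl N(V)=k$. For $Y=P_V+\varepsilon I$ we have $\det Y\geq\varepsilon^{n-d}$, while $\det\Phi(Y)=O(\varepsilon^{n-k})$ as $\varepsilon\to0$. Thus $k\geq d$.

(ii)$\Leftrightarrow$(v) Both statements say that the polynomial $\det A(z)$ is non-zero.
\end{proof}

\begin{remark}\label{r_filter}
\rm
A PPT state in $M_n\otimes M_n$ that admits a filter normal form corresponds to a rank non-decreasing map. By Theorem \ref{th_hall}, its range contains a vector of Schmidt rank $n$. For rational input, Theorem \ref{th_alg} finds such a vector or certifies that none exists. This removes the additional hypothesis from the algorithm of \cite{cariello19}.
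\end{remark}

\subsection{Semi-perfect matchings}

The map $Y\mapsto\frac12(\Tr(Y)I-Y\tp)$ on $M_3$, whose Kraus space consists of the skew-symmetric matrices, is doubly stochastic. Gurvits \cite{gurvits02} showed that it has no perfect matching and no continuous semi-perfect matching, and sketched a transfinite construction of a semi-perfect matching for it under the Continuum Hypothesis. We combine transfinite recursion with the familiar tight set argument for Hall's theorem.

\begin{theorem}\label{th_semi}
A positive map $\Phi:M_n\to M_n$ admits a quantum semi-perfect matching if and only if it is rank non-decreasing.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is rank non-decreasing. Let $x_1,\dots,x_k$ be mutually orthogonal non-zero vectors, let $g_1,\dots,g_k\in\bb C^n$, and set $S={\rm span}\{g_1,\dots,g_k\}$. Call the family $(x_i,g_i)_{i=1}^k$ \emph{admissible} if
$$f(V):=\dim(\cl N(V)+S)-\dim V-k\geq0$$
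for every subspace $V$ orthogonal to $x_1,\dots,x_k$. The empty family is admissible. Taking $V=\{0\}$, we see that in an admissible family the vectors $g_i$ are linearly independent and $f(\{0\})=0$.

Fix an admissible family and a non-zero vector $x$ orthogonal to $x_1,\dots,x_k$. We claim that the family remains admissible after $(x,g)$ is added to it, for every $g\in\cl N(\bb Cx)$ outside a certain proper subspace of $\cl N(\bb Cx)$. By (\ref{eq_additive}),
$$f(V+W)+f(V\cap W)\leq f(V)+f(W).$$
Hence the subspaces $V\subseteq\{x_1,\dots,x_k,x\}^\perp$ with $f(V)=0$ are closed under sums; let $V_*$ be the largest one. We have $\cl N(\bb Cx)\not\subseteq\cl N(V_*)+S$, for otherwise $f(V_*+\bb Cx)=-1$. Let $g\notin\cl N(V_*)+S$ and $V\subseteq\{x_1,\dots,x_k,x\}^\perp$. Either $f(V)\geq1$, or $V\subseteq V_*$ and then $g\notin\cl N(V)+S$. In both cases,
$$\dim(\cl N(V)+S+\bb Cg)\geq\dim V+k+1,$$
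and the claim is proved.

Let $\mathfrak c$ be the least ordinal of the cardinality of the continuum, and enumerate the non-zero vectors of $\bb C^n$ as $(x_\alpha)_{\alpha<\mathfrak c}$. We choose $G(x_\alpha)\in\cl N(\bb Cx_\alpha)$ recursively, so that $(x,G(x))_{x\in F}$ is admissible for every orthogonal set $F$ of vectors already treated. At stage $\alpha$, there are fewer than $\mathfrak c$ such sets orthogonal to $x_\alpha$, and each excludes a proper subspace of the non-zero space $\cl N(\bb Cx_\alpha)$. If $b_0,\dots,b_d$ is a basis of this space, then a proper subspace contains $\sum_it^ib_i$ for only finitely many $t\in\bb C$. Thus some vector avoids all the excluded subspaces, and the recursion continues. Setting $G(0)=0$, we obtain a semi-perfect matching. The converse was observed after (\ref{eq_additive}).
\end{proof}

\section{Spectral radii of Kraus operators}\label{s_spr}

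Lemma \ref{l_split} exploits the exact vanishing of $\nu(u,v)$. For quantitative results, we need an inequality that applies when $\nu(u,v)$ is merely small. In this section, $\Phi:M_n\to M_n$ is an undistillable map with Kraus representation (\ref{eq_kraus}).

\subsection{Decoupling}

The tangent vectors to the variety of elementary tensors have Schmidt rank at most two. This has the following consequence.

\begin{lemma}\label{l_subharm}
Let $\Omega\subseteq\bb C$ be open, $u,y:\Omega\to\bb C^n$ be holomorphic, and $h=[u\otimes y,u\otimes y]$. Then $\log(h+\varepsilon)$ is subharmonic on $\Omega$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\xi=u\otimes y$, and denote complex derivatives by a dot. For $\alpha,\beta\in\bb C$ we have
$$\alpha\xi+\beta\dot\xi=(\alpha u+\beta\dot u)\otimes y+\beta u\otimes\dot y.$$
By (\ref{eq_pos}), the form is positive semidefinite on the span of $\xi$ and $\dot\xi$ at each point of $\Omega$. By the Cauchy--Schwarz inequality,
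$$\partial\bar\partial\log(h+\varepsilon)=\frac{([\xi,\xi]+\varepsilon)[\dot\xi,\dot\xi]-|[\dot\xi,\xi]|^2}{(h+\varepsilon)^2}\geq0.\qedhere$$
\end{proof}

\begin{proposition}\label{p_decouple}
Let $s>0$, and let $u$ and $v$ be $\bb C^n$-valued functions, holomorphic in a neighbourhood of $\{z\in\bb C^m:\|z\|\leq4s\}$. Suppose that
$$\nu(u(z),v(z))\leq c_1\ \ \mbox{ and }\ \ \nu(u(z),v(z'))\leq c_2\ \ \mbox{ whenever }\|z\|,\|z'\|\leq4s.$$
Then $\nu(u(z),v(z'))\leq c_1^{2/3}c_2^{1/3}$ whenever $\|z\|,\|z'\|\leq s$.
\end{proposition}

\begin{proof}
Fix $z,z'$ of norm at most $s$, and set $a=\frac12(z+z')$ and $b=\frac1{2{\rm i}}(z-z')$. Then $z=a+{\rm i}b$, $z'=a-{\rm i}b$ and $\|a\|^2+\|b\|^2\leq s^2$. Let $\kappa=\cot\frac\pi{12}=2+\sqrt3$. If $|\lambda|\leq\kappa$, then
$$\|a+\lambda b\|\leq s\sqrt{1+\kappa^2}<4s.$$
The functions $\lambda\mapsto u(a+\lambda b)$ and $\lambda\mapsto\overline{v(a+\bar\lambda b)}$ are thus holomorphic near the disc $|\lambda|\leq\kappa$, and Lemma \ref{l_subharm} applies to
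$$h(\lambda)=\nu\big(u(a+\lambda b),v(a+\bar\lambda b)\big)^2.$$
We have $h\leq c_1^2$ on the segment $[-\kappa,\kappa]$ and $h\leq c_2^2$ on the whole disc. The function
$$\omega(\lambda)=\frac2\pi\arg\frac{\kappa+\lambda}{\kappa-\lambda}$$
is bounded and harmonic on the upper half-disc, with boundary values $0$ on the open diameter and $1$ on the open arc. By the two-constants theorem (see e.g. \cite{ransford}),
$$\log(h+\varepsilon)\leq(1-\omega)\log(c_1^2+\varepsilon)+\omega\log(c_2^2+\varepsilon)$$
on the half-disc. Since $\omega({\rm i})=\frac4\pi\arctan\frac1\kappa=\frac13$ and $h({\rm i})=\nu(u(z),v(z'))^2$, the claim follows on letting $\varepsilon\to0$.
\end{proof}

\subsection{The joint spectral radius}

We write $\spr(A)$ for the spectral radius of a matrix $A$. The \emph{joint spectral radius} of a bounded set $\Sigma\subseteq M_n$ is
$$\jsr(\Sigma)=\lim_{k\to\infty}\ \sup\{\|S_1\cdots S_k\|^{1/k}:S_1,\dots,S_k\in\Sigma\}.$$
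It does not depend on the norm used. By the theorem of Rota and Strang \cite{rs}, for every $c>\jsr(\Sigma)$ there is a norm $|\cdot|$ on $\bb C^n$ such that $|Sx|\leq c|x|$ for all $S\in\Sigma$ and $x\in\bb C^n$.

In the next two lemmas we assume that
\begin{equation}\label{eq_half}
\spr(A)\leq\tfrac12,\ \ \ A\in\cl B(\Phi).
\end{equation}
The resolvent $R(z)=(I-A(z))^{-1}$ is then holomorphic for $\|z\|<2$. For $0<t\leq1$, set
$$\Sigma_t=\{R(z)A(w):\|z\|,\|w\|\leq t\}\ \ \mbox{ and }\ \ \gamma(t)=\jsr(\Sigma_t).$$

\begin{lemma}\label{l_growth}
We have $\gamma(t)\geq\gamma(t/5)^{3/2}$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Let $s=t/5$ and $c>\gamma(t)$, and choose a norm with $|Sx|\leq c|x|$ for all $S\in\Sigma_t$ and $x\in\bb C^n$. Let $z_1,z_2,w_1,w_2\in\bb C^m$ have norm at most $s$. Let $a,b\in\bb C^n$ be such that $|b|\leq1$ and $|a\tp x|\leq|x|$ for all $x$. Define
$$u(z)=R(z)\tp a\ \ \mbox{ and }\ \ v(z)=R(z)A(w_2)b.$$
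Then $|v(z)|\leq c$ for $\|z\|\leq t$. If $\|z\|,\|z'\|\leq t$ and $\|w\|\leq1$, then
$$s\,|u(z)\tp A(w)v(z')|=|a\tp R(z)A(sw)v(z')|\leq c^2.$$
By (\ref{eq_nu}), $\nu(u(z),v(z'))\leq c^2/s$.

On the diagonal, one factor of $c$ can be saved. Let $\|z\|\leq4s$ and $\|w\|\leq1$. The function $\zeta\mapsto a\tp v(z+\zeta w)$ is holomorphic and bounded by $c$ on the disc $|\zeta|\leq s$, and its derivative at zero is
$$a\tp R(z)A(w)R(z)A(w_2)b=u(z)\tp A(w)v(z).$$
Cauchy's estimate gives $\nu(u(z),v(z))\leq c/s$.

By Proposition \ref{p_decouple}, $\nu(u(z_1),v(z_2))\leq c^{4/3}/s$. Therefore
$$|a\tp R(z_1)A(w_1)R(z_2)A(w_2)b|=|u(z_1)\tp A(w_1)v(z_2)|\leq c^{4/3}.$$
Taking the supremum over $a$ and $b$, we see that every product of two elements of $\Sigma_s$ has norm at most $c^{4/3}$ with respect to $|\cdot|$. Hence $\gamma(s)^2\leq c^{4/3}$, and it remains to let $c\to\gamma(t)$.
\end{proof}

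\begin{lemma}\label{l_ceiling}
Let $g=\jsr(\cl B(\Phi))$. Then $tg\leq\gamma(t)\leq(2g+1)^n$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Since $R(0)=I$, the set $\Sigma_t$ contains $t\cl B(\Phi)$, which gives the first inequality. Let $c>g$, and choose a norm in which every element of $\cl B(\Phi)$ has operator norm at most $c$. Let $A\in\cl B(\Phi)$ have eigenvalues $\mu_1,\dots,\mu_n$, and set
$$Q_k=\prod_{i=1}^k\frac{A-\mu_iI}{1-\mu_i},\ \ \ k=0,\dots,n.$$
Then $Q_0=I$, and $Q_n=0$ by the Cayley--Hamilton theorem. Summing the identities $Q_k-Q_{k+1}=(1-\mu_{k+1})^{-1}(I-A)Q_k$, we obtain
$$(I-A)^{-1}=\sum_{k=0}^{n-1}\frac{Q_k}{1-\mu_{k+1}}.$$
By (\ref{eq_half}), the norm of the right hand side is at most
$$2\sum_{k=0}^{n-1}(2c+1)^k\leq\frac{(2c+1)^n}{c}.$$
Thus every element of $\Sigma_t$ has norm at most $(2c+1)^n$. Now let $c\to g$.
\end{proof}

\begin{theorem}\label{th_jsr}
There is an absolute constant $C_1$ such that, for every $n\in\bb N$ and every undistillable map $\Phi:M_n\to M_n$,
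$$\max_{A\in\cl B(\Phi)}\spr(A)\ \leq\ \jsr(\cl B(\Phi))\ \leq\ C_1n^4\max_{A\in\cl B(\Phi)}\spr(A).$$
\end{theorem}

\begin{proof}
The first inequality follows from Gelfand's formula. For the second, set
$$C_0=25\sup_{k\geq0}\,(k+3)^4\left(\tfrac{80}{81}\right)^k<\infty.$$
Assume first that (\ref{eq_half}) holds, and let $g=\jsr(\cl B(\Phi))$. We show that $g\leq C_0n^4$. This is clear if $g<5$. Otherwise, let $k\geq0$ be the integer with $5^{k+1}\leq g<5^{k+2}$. By Lemma \ref{l_ceiling}, $\gamma(5^{-k})\geq5$. Applying Lemma \ref{l_growth} $k$ times, and then Lemma \ref{l_ceiling} again, we obtain
$$5^{(3/2)^k}\leq\gamma(1)\leq(2g+1)^n\leq5^{(k+3)n}.$$
Thus $(3/2)^k\leq(k+3)n$. Since $5=\frac{80}{81}\left(\frac32\right)^4$, we conclude that
$$g<25\cdot5^k=25\left(\tfrac{80}{81}\right)^k\left(\tfrac32\right)^{4k}\leq C_0n^4.$$

In general, let $\tau>\max_{A\in\cl B(\Phi)}\spr(A)$. The map $(2\tau)^{-2}\Phi$ has Kraus ball $(2\tau)^{-1}\cl B(\Phi)$ and satisfies (\ref{eq_half}). Hence $\jsr(\cl B(\Phi))\leq2C_0n^4\tau$, and we may take $C_1=2C_0$.
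\end{proof}

\begin{remark}\label{r_jsr}
\rm
A power of $n$ is unavoidable in Theorem \ref{th_jsr}. For the separable map with Kraus operators $\epsilon_{i+1,i}$, $i\in\bb Z/n\bb Z$, the joint spectral radius of the Kraus ball is $1$, while $\spr(A(z))=|z_1\cdots z_n|^{1/n}\leq n^{-1/2}$ for $\|z\|\leq1$.

For general completely positive maps, no constant suffices. Every linear combination of $A_1=\epsilon_{1,2}-\epsilon_{2,3}$ and $A_2=\epsilon_{2,1}+\epsilon_{3,2}$ is nilpotent, whereas $A_1A_2=\epsilon_{1,1}-\epsilon_{2,2}$.
\end{remark}

\section{Determinants and quantum permanents}\label{s_det}

We now apply Theorem \ref{th_jsr} at a Kraus operator of maximal determinant, obtaining a quantitative form of the implications (iv)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) in Theorem \ref{th_hall}. For a completely positive map $\Phi$ on $M_n$, let
$$\Delta(\Phi)=\max\{|\det X|^2:X\in\cl B(\Phi)\}.$$

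\begin{theorem}\label{th_det}
There is an absolute constant $C$ such that, for every $n\in\bb N$ and every undistillable map $\Phi:M_n\to M_n$,
$$\Delta(\Phi)\ \leq\ \capa(\Phi)\ \leq\ \left(Cn^{12}\right)^n\Delta(\Phi).$$
\end{theorem}

\begin{proof}
The first inequality holds because $\Phi(Y)\geq XYX^*$ for $X\in\cl B(\Phi)$ and $Y\geq0$. For the second, we may assume that $\capa(\Phi)>0$. Choose $X\in\cl B(\Phi)$ with $|\det X|^2=\Delta(\Phi)$. By Theorem \ref{th_hall}, $X$ is invertible. The map $\Psi(Y)=X^{-1}\Phi(Y)(X^{-1})^*$ is undistillable, and
$$\cl B(\Psi)=X^{-1}\cl B(\Phi),\ \ \ \capa(\Psi)=\frac{\capa(\Phi)}{\Delta(\Phi)}.$$

Let $A\in\cl B(\Psi)$ have eigenvalues $\mu_1,\dots,\mu_n$. The set $\cl B(\Phi)$ is absolutely convex, so it contains $(1+|\zeta|)^{-1}(X+\zeta XA)$ for every $\zeta\in\bb C$. By the choice of $X$,
$$|\det(I+\zeta A)|\leq(1+|\zeta|)^n.$$
Jensen's formula on the circle $|\zeta|=1/n$ gives
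$$\sum_{k=1}^n\log^+\frac{|\mu_k|}{n}=\frac1{2\pi}\int_0^{2\pi}\log\Big|\det\Big(I+\frac{e^{{\rm i}\theta}}{n}A\Big)\Big|\,d\theta\leq1.$$
Hence $\spr(A)\leq en$ and, by Theorem \ref{th_jsr}, $\jsr(\cl B(\Psi))\leq eC_1n^5$.

Represent $\Psi$ with at most $n^2$ Kraus operators. Then $\Psi^k(I)$ is a sum of at most $n^{2k}$ terms $WW^*$, in which $W$ is a product of $k$ elements of $\cl B(\Psi)$. On the other hand, the definition of the capacity gives, by induction,
$$\capa(\Psi)^k\leq\det\Psi^k(I)\leq\|\Psi^k(I)\|^n.$$
Taking $k$-th roots and letting $k\to\infty$, we obtain
$$\capa(\Psi)\leq\left(n^2\jsr(\cl B(\Psi))^2\right)^n\leq\left(e^2C_1^2n^{12}\right)^n.$$
The theorem follows with $C=e^2C_1^2$.
\end{proof}

The upper bound in the next corollary is due to Gurvits \cite[Corollary 3.5]{gurvits03}; we include the short argument.

\begin{corollary}\label{c_vdw}
Let $\Phi:M_n\to M_n$ be undistillable. Then
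$$n!\left(Cn^{12}\right)^{-n}\capa(\Phi)\ \leq\ \QP(\Phi)\ \leq\ n!\,\capa(\Phi).$$
If $\Phi$ is in addition doubly stochastic, then it has a Kraus operator $X$ with $|\det X|^{1/n}\geq C^{-1/2}n^{-6}$, and $\QP(\Phi)\geq n!\,(Cn^{12})^{-n}$.
\end{corollary}

\begin{proof}
After a unitary change of the Kraus family, we may assume that $|\det A_1|^2=\Delta(\Phi)$. The coefficient of $z_1^n$ in $\det A(z)$ is $\det A_1$. Distinct monomials are orthogonal with respect to the Gaussian measure, and $\bb E|z_1|^{2n}=n!$. Thus $\QP(\Phi)\geq n!\,\Delta(\Phi)$, and the lower bound follows from Theorem \ref{th_det}.

Next, write $\det A(z)=\sum_JD_Jz_{j_1}\cdots z_{j_n}$, where $J=(j_1,\dots,j_n)$ and $D_J=\det(A_{j_1}e_1,\dots,A_{j_n}e_n)$. By Wick's formula, the Cauchy--Schwarz inequality and the Cauchy--Binet formula,
$$\QP(\Phi)=\sum_{\sigma\in S_n}\sum_JD_J\overline{D_{J\circ\sigma}}\leq n!\sum_J|D_J|^2\leq n!\det\Phi(I).$$
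Replacing $A_j$ by $A_jY^{1/2}$, where $Y>0$, gives $\QP(\Phi)\det Y\leq n!\det\Phi(Y)$, and hence the upper bound.

Finally, let $\Phi$ be doubly stochastic. By the operator concavity of the logarithm,
$$\Tr\log\Phi(Y)\geq\Tr\Phi(\log Y)=\Tr\log Y,\ \ \ Y>0.$$
Equality holds for $Y=I$, so $\capa(\Phi)=1$. The remaining assertions follow from Theorem \ref{th_det} and the lower bound above.
\end{proof}

\begin{remark}\label{r_sharp}
\rm
The exponent $12$ in Theorem \ref{th_det} cannot be replaced by a number smaller than $2$. Indeed, the channel $\Phi(Y)=\frac1n\Tr(Y)I$ has capacity $1$ and Kraus ball $\{X:\Tr(X^*X)\leq\frac1n\}$, so that $\Delta(\Phi)=n^{-2n}$. We have not tried to optimise the exponent.

For the same channel, $\QP(\Phi)=n!/n^n$. We do not know whether the lower bound for doubly stochastic maps in Corollary \ref{c_vdw} can be improved to $c^n$, for an absolute constant $c>0$. The example shows that such a bound cannot be deduced from the inequality $\QP(\Phi)\geq n!\,\Delta(\Phi)$.
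\end{remark}

\end{document}
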